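\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Ker}{Ker}
\newcommand{\Qcoh}{\mathsf{Qcoh}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\bfr}{\mathfrak{b}}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\mf}{\mathfrak{m}}
\newcommand{\nf}{\mathfrak{n}}
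\numberwithin{equation}{section}

\begin{document}

\title{Exact products of quasi-coherent sheaves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Grothendieck category, exact products, algebraic stack, adequate moduli space, dualisable category}
\subjclass[2020]{14A20, 14F06, 18E10}

\begin{abstract}
We prove that products of quasi-coherent sheaves on a quasi-compact and quasi-separated algebraic space are exact if and only if the space is affine. For a noetherian algebraic stack, we show that exactness of products forces the stack to be adequately affine. Among stacks of finite type over a field with affine diagonal, we then determine, in every characteristic, those for which products are exact or, equivalently, for which the category of quasi-coherent sheaves is dualisable.
\end{abstract}

\maketitle

\section{Introduction}

Exactness of products is one of the basic properties of module categories that a Grothendieck category may lack. It is necessary for the existence of enough projectives, and it governs the behaviour of derived limits (\cite{Roos}). Keller observed that it fails for quasi-coherent sheaves on the projective line (see \cite[Example 4.9]{Krause}). This leads to the problem of finding all the geometric objects $\X$ for which products in $\Qcoh(\X)$ are exact.

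The same problem arises in the work of Brandenburg, Chirvasitu and Johnson-Freyd on dualisable linear categories (\cite{BCJ}). They show that $\Qcoh(\X)$ is dualisable when $\X$ is the quotient of an affine scheme by a virtually linearly reductive group. They also show that it is not dualisable when $\X$ is a scheme containing a closed projective subscheme of positive dimension, or the classifying stack of a semisimple group in positive characteristic. By later results of Stefanich and Kanda (\cite{Stef,Kanda2}), for the categories in question dualisability is equivalent to exactness of products.

In this paper we solve the problem for quasi-compact and quasi-separated algebraic spaces, and for stacks of finite type over a field with affine diagonal. The answer involves Alper's adequately affine stacks (\cite{Alper}), which generalise quotients of affine varieties by reductive groups.\\

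\textbf{Theorem} (Theorems \ref{spaces}, \ref{noetherian} and \ref{main}, Corollary \ref{dualisable})
\textit{Let $\X$ be a quasi-compact and quasi-separated algebraic stack.
\begin{enumerate}
\item If $\X$ is an algebraic space, then $\Qcoh(\X)$ has exact products if and only if $\X$ is an affine scheme.
\item If $\X$ is noetherian and $\Qcoh(\X)$ has exact products, then $\X$ is adequately affine.
\item If $\X$ is of finite type over a field $k$ and has affine diagonal, then the following are equivalent.
\begin{enumerate}
\item $\Qcoh(\X)$ has exact products;
\item $\Qcoh(\X)$ is dualisable;
\item $\X$ is adequately affine, and the reduced identity component of the stabiliser of every closed point of $\X_{\bar k}$ is linearly reductive.
\end{enumerate}
In characteristic zero, these conditions hold if and only if the functor $\Gamma(\X,-)$ is exact on $\Qcoh(\X)$.\\
\end{enumerate}}

The closest earlier result is due to Kanda (\cite{Kanda1}), who proved (1) for noetherian schemes with an ample family of line bundles. Martini, Parra, Saor\'in and Virili (\cite{MPSV}) characterise exactness of products through flat generators, and we believe that the case of semi-separated schemes should be credited to them. Our proof of (1) uses neither enough vector bundles nor enough flat sheaves. For classifying stacks of groups, (3) follows from work of Donkin (\cite{Donkin}) together with \cite{BCJ}. To our knowledge, the cases of (3) known so far are those mentioned above, and (2) is new. We do not claim a characterisation for stacks beyond those in (3).

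The main idea is that exactness of products provides a single epimorphism $N\to\Oc_\X$ that factors through all others. In particular it factors through $N\otimes E\to\Oc_\X$ for any epimorphism $E\to\Oc_\X$. The characteristic polynomial of the resulting map $N\to N\otimes E$ produces global sections of symmetric powers of $E$, much as the norm produces invariants of a finite group. Since $N$ need not be locally free, these sections have poles, and most of the work goes into cancelling them.

\smallskip

The paper is organised as follows. Section 2 collects what we need on projective effacements and adequately affine stacks. In Section 3 we prove (1) and (2). Section 4 treats stabilisers and combines the local structure theory of algebraic stacks with a descent argument to obtain (3).

\section{Preliminaries}

\subsection{Setup and notation}
Algebraic stacks are understood in the sense of \cite{Stacks}. All schemes, algebraic spaces and stacks are assumed to be \textbf{quasi-compact and quasi-separated}. All sheaves, ideals and algebras on them are quasi-coherent, and all algebras are commutative. We write $\Oc$ for the structure sheaf and $\Gamma$ for global sections when the stack is clear from the context. The closed substack defined by an ideal $\af$ is denoted by $V(\af)$.

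We use the following standard facts from \cite{Stacks}. The category $\Qcoh(\X)$ is a Grothendieck category. The functor $\Gamma$ commutes with direct limits, and hence so does $\Hom(N,-)$ for $N$ of finite presentation. On a noetherian stack, every sheaf is the directed union of its coherent subsheaves. Direct images along affine morphisms are exact.

For a group scheme $G$ of finite type over an algebraically closed field, $G^\circ$ denotes its identity component with the reduced structure. By a theorem of Nagata, in positive characteristic $G^\circ$ is linearly reductive if and only if it is a torus.

\subsection{Projective effacements}
The following notion goes back to Grothendieck (see \cite{Roos}).

\begin{definition}
An epimorphism $f:N\to M$ in an abelian category is a \textbf{projective effacement} of $M$ if it factors through every epimorphism ending in $M$. We call a stack $\X$ \textbf{effaceable} if $\Oc_\X$ has a projective effacement in $\Qcoh(\X)$.
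\end{definition}

Let $f:N\to M$ be a projective effacement. Taking pullbacks, we see that for every map $h:M\to F$ the composition $hf$ lifts along every epimorphism ending in $F$. The restriction of $f$ to a subobject of $N$ that maps onto $M$ is again a projective effacement. Thus, on an effaceable noetherian stack, $\Oc$ has a projective effacement with coherent source.

The next lemma is due to Grothendieck and Roos (\cite{Roos}). We include its short proof.

\begin{lemma}\label{effacement}
The following are equivalent for a Grothendieck category.
\begin{enumerate}
\item Products are exact;
\item Every object has a projective effacement;
\item There is a set of generators, each of which has a projective effacement.
\end{enumerate}
\end{lemma}
\begin{proof}
(1)$\Rightarrow$(2): Let $U$ be a generator and $M$ an object. Given an epimorphism $E\to M$, let $I\subseteq\Hom(U,M)$ consist of the maps that lift to $E$. The canonical map $U^{(I)}\to M$ is an epimorphism that factors through $E$. Hence there is a set of epimorphisms $(E_\lambda\to M)_{\lambda\in\Lambda}$ such that, for every epimorphism ending in $M$, one of them factors through it. By (1), the map $\prod_\lambda E_\lambda\to M^\Lambda$ is an epimorphism. Its pullback along the diagonal $M\to M^\Lambda$ is a projective effacement.

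(2)$\Rightarrow$(3) is clear. For (3)$\Rightarrow$(1), let $(E_i\to F_i)_i$ be a family of epimorphisms and $f:N\to M$ a projective effacement of one of the generators. For any $h:M\to\prod_iF_i$, the map $hf$ lifts to $\prod_iE_i$, since each of its components lifts. So the image of $\prod_iE_i\to\prod_iF_i$ contains the image of every such $h$.
\end{proof}

\begin{lemma}\label{affine}
If $\pi:\Y\to\X$ is affine and $\X$ is effaceable, then $\Y$ is effaceable.
\end{lemma}
\begin{proof}
Let $f:N\to\Oc_\X$ be a projective effacement and $E\to\Oc_\Y$ an epimorphism. Then $\pi_*E\to\pi_*\Oc_\Y$ is an epimorphism, so $N\to\Oc_\X\to\pi_*\Oc_\Y$ lifts to $\pi_*E$. By adjunction, $\pi^*f$ factors through $E$.
\end{proof}

\subsection{Adequately affine stacks}
A stack $\X$ is \textbf{adequately affine} if it satisfies the following equivalent conditions (\cite[Section 4.1]{Alper}).
\begin{itemize}
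\item[(A1)] For every epimorphism $g:M\to\Oc$ there are $n\geq1$ and a global section of $\Sym^nM$ that is mapped to $1$ by $\Sym^ng$.
\item[(A2)] For every surjection of algebras $A\to B$, each global section of $B$ has a positive power that lifts to a global section of $A$.
\end{itemize}
Indeed, (A2) for $\Sym M\to\Oc[t]$ and the section $t$ gives (A1). Conversely, a section $b$ of $B$ defines a map $\Oc\to B$, and (A1) for $A\times_B\Oc\to\Oc$ gives a lift of some $b^n$. By (A2), a stack that is affine over an adequately affine stack is adequately affine.

\begin{lemma}\label{torsion}
Let $\X$ be adequately affine and $g:M\to\Oc$ an epimorphism. Then $M$ has a global section whose image under $g$ is a positive integer. In particular, a stack over $\mathbb{Q}$ is adequately affine if and only if $\Gamma$ is exact.
\end{lemma}
\begin{proof}
Consider the map $\Sym^nM\to M$ that sends $m_1\cdots m_n$ to $\sum_i\big(\prod_{j\neq i}g(m_j)\big)m_i$. Its composition with $g$ is $n\cdot\Sym^ng$, so the first claim follows from (A1). Over $\mathbb{Q}$, it says that $\Oc$ is projective. Conversely, if $\Gamma$ is exact, then (A1) holds with $n=1$.
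\end{proof}

The following lifting property will drive a noetherian induction.

\begin{lemma}\label{lifting}
Let $A$ be an algebra on $\X$ and $\af\subseteq A$ an ideal. Suppose that $\bfr\af=0$ for an ideal $\bfr\subseteq\Oc$ such that $V(\bfr)$ is adequately affine. Then every global section of $A/\af$ has a positive power that lifts to $A$.
\end{lemma}
\begin{proof}
Put $\nf=\af\cap\bfr A$. Then $\nf^2=0=\bfr\nf$, and $A/\nf$ is the fibre product of $A/\af$ and $A/\bfr A$ over $A/(\af+\bfr A)$. By (A2) for $V(\bfr)$, a power of the given section lifts to a section $a$ of $A/\nf$.

Pulling back $A\to A/\nf$ along $a:\Oc\to A/\nf$ gives an extension
$$0\longrightarrow\nf\longrightarrow E\longrightarrow\Oc\longrightarrow0.$$
It is locally split and $\bfr\nf=0$, so $E$ is the fibre product of $E/\bfr E$ and $\Oc$ over $\Oc/\bfr$. By Lemma \ref{torsion} for $V(\bfr)$, some global section of $E$ maps to an integer $n\geq 1$. In other words, $na$ lifts to some $e\in\Gamma(A)$.

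Locally, choose a lift $\tilde a$ of $a$ and write $e=n\tilde a+\nu$ with $\nu$ in $\nf$. Replacing $\tilde a$ by $\tilde a+\mu$, with $\mu$ in $\nf$, replaces $\nu$ by $\nu-n\mu$. Since $\nf^2=0$, this does not change $\tilde a^n+\tilde a^{n-1}\nu$. These local sections therefore glue to a global lift of $a^n$.
\end{proof}

\section{Exact products and affineness}
By Lemma \ref{effacement}, a stack on which products are exact is effaceable. In this section we show that this single effacement already forces a form of affineness. We start with algebraic spaces, where no finiteness assumption is needed.

\subsection{Algebraic spaces}

\begin{lemma}\label{functions}
Let $X$ be an effaceable scheme, $x$ a closed point and $U$ an affine open neighbourhood of $x$. Then there is $s\in\Gamma(X,\Oc)$ with $x\in X_s\subseteq U$.
\end{lemma}
\begin{proof}
Let $f:N\to\Oc$ be a projective effacement and choose $t\in\Gamma(U,N)$ with $f(t)=1$. Let $I$ be an ideal of finite type whose zero set is $X\setminus U$, and fix a finite affine open cover of $X$. There is $n\geq1$ such that, for each member $\Spec B$ of the cover, $I(B)^nt$ is contained in the image of $N(B)$ in $\Gamma(U\cap\Spec B,N)$.

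Since $x$ lies in $U$, the map $I^{n+1}\to\kappa(x)$ is an epimorphism. So $N\to\Oc\to\kappa(x)$ lifts to a map $\varphi:N\to I^{n+1}$. Put $c=\varphi(t)\in\Gamma(U,\Oc)$. Then $c(x)=1$.

Let $\bar B$ and $\bar I$ be the images of $B$ and $I(B)$ in $\Gamma(U\cap\Spec B,\Oc)$. By the choice of $n$ we have $c\bar I^n\subseteq\bar I^{n+1}$. Thus $\bar I^n$ is a $\bar B[c]$-module. It is finitely generated over $\bar B$, and it is faithful because $I$ is the unit ideal on $U$. The determinant trick gives $c^r\in\bar I\bar B[c]$ for some $r\geq1$, whence
$$c^{rn}\in\bar I^n\bar B[c]=\bar I^n\subseteq\bar I.$$
The same holds for all higher powers of $c$. So some power of $c$ is a global section of the image of $I$ in $\iota_*\Oc_U$, where $\iota:U\to X$ is the inclusion.

This image is the direct limit of the sheaves $I/(I\cap\Ann I^l)$. Hence our section comes from a global section $d$ of one of them. If $\tilde d$ is a local lift of $d$ to $I$, then $\tilde d^{\,l+1}$ does not depend on the lift. We obtain a global section $s$ of $I$ that restricts to a power of $c$ on $U$, and it has the required properties.
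\end{proof}

\begin{theorem}\label{spaces}
The following are equivalent for a quasi-compact and quasi-separated algebraic space $X$.
\begin{enumerate}
\item $X$ is an affine scheme;
\item $\Qcoh(X)$ has enough projectives;
\item $\Qcoh(X)$ has exact products;
\item $X$ is effaceable.
\end{enumerate}
\end{theorem}
\begin{proof}
It is clear that (1) implies (2), and Lemma \ref{effacement} gives (2)$\Rightarrow$(3)$\Rightarrow$(4).

Assume (4), and suppose first that $X$ is a scheme. Let $f:N\to\Oc$ be a projective effacement, put $R=\Gamma(X,\Oc)$ and consider the ideal $\cf=f(\Gamma(X,N))$ of $R$. Every non-empty closed subset of $X$ contains a closed point. By Lemma \ref{functions}, there are thus $s_1,\dots,s_l\in R$ such that the open sets $X_{s_i}$ are affine and cover $X$. As $f$ splits over $X_{s_i}$, a power of $s_i$ lies in $\cf$. Replacing $s_i$ by this power, we may assume that $s_i\in\cf$.

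Multiplication by $s_i$ on $\Oc$ now factors through $f$, and hence through the epimorphism $(s_1^2,\dots,s_l^2):\Oc^l\to\Oc$. Therefore the finitely generated ideal $(s_1,\dots,s_l)$ of $R$ equals its square, and so it is generated by an idempotent. This idempotent vanishes nowhere, so it is $1$. Since the $s_i$ generate the unit ideal of $R$ and the $X_{s_i}$ are affine, $X$ is affine.

In general, there is a finite surjective morphism $Y\to X$ from a scheme (\cite[Theorem B]{Rydh}). By Lemma \ref{affine} and the case just treated, $Y$ is affine. An algebraic space that admits an integral surjection from an affine scheme is affine (\cite[Theorem 8.1]{Rydh}), so (1) holds.
\end{proof}

Quasi-compactness cannot be omitted, as an infinite disjoint union of non-empty affine schemes shows.

\subsection{Noetherian stacks}
A stack need not have any affine open subset, so a different source of global sections is required. Poles will be removed by means of the following form of the Artin--Rees lemma.

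\begin{lemma}\label{AR}
Let $S$ be a noetherian ring with total ring of fractions $Q(S)$. Let $I$ and $J$ be ideals with the same radical, and assume that $I$ contains a non-zero-divisor. Then there is $m\geq1$ such that every $\varepsilon\in Q(S)$ with $I\varepsilon\subseteq J^m$ lies in $S$.
\end{lemma}
\begin{proof}
Let $j\in I$ be a non-zero-divisor and put $G=\{\varepsilon\in Q(S):I\varepsilon\subseteq S\}$. Then $jG$ is an ideal of $S$. By the Artin--Rees lemma, $J^m\cap jG\subseteq I\cdot jG$ for large $m$. If $I\varepsilon\subseteq J^m$, then $j\varepsilon$ lies in $J^m\cap jG$, and so $\varepsilon\in IG\subseteq S$.
\end{proof}

We can now prove the main result of this section. It holds in any characteristic, including mixed characteristic, and makes no assumption on stabilisers.

\begin{theorem}\label{noetherian}
Every effaceable noetherian algebraic stack is adequately affine.
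\end{theorem}
\begin{proof}
Let $\X$ be such a stack, which we may assume to be non-empty. By Lemma \ref{affine} and noetherian induction, we may assume that $V(\bfr)$ is adequately affine for every non-zero ideal $\bfr$.

Suppose that $\bfr\cf=0$ for non-zero ideals $\bfr$ and $\cf$. Given an algebra $A$ with an ideal $\af$, Lemma \ref{lifting} applies to both surjections in $A\to A/\bfr\af\to A/\af$. Hence (A2) holds. We may therefore assume that there are no such ideals, so that $\X$ is reduced and irreducible.

We verify (A1) for an epimorphism $g:M\to\Oc$, where we may take $M$ to be coherent. Fix a projective effacement $f:N\to\Oc$ with $N$ coherent, and a smooth surjection $\Spec B\to\X$. The ring $B$ is noetherian and reduced. We denote its total ring of fractions by $Q$, and the sections of a sheaf $F$ over $\Spec B$ by $F(B)$.

\smallskip
\noindent\textit{Step 1: choice of constants.}
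Let $\iota:\U\to\X$ be a non-empty open substack on which $M$ and $N$ are locally free. Let $r\geq1$ be the rank of $N$ on $\U$, and put
$$n=r!,\qquad D=(r^2+1)n.$$
The preimage of $\U$ in $\Spec B$ is dense, because smooth morphisms are open.

Choose an ideal $J\neq0$ whose zero set is the complement of $\U$. The elements $j\in B$ for which $j\cdot\mathrm{id}_{N(B)}$ factors through a free module of finite rank form an ideal. Its radical contains $J(B)$, since $N$ is locally free on $\U$. Replacing $J$ by a power, we may assume that this ideal contains $J(B)$. As $J(B)$ contains a non-zero-divisor, prime avoidance shows that it is generated by non-zero-divisors $j_1,\dots,j_l$.

Let $S=\bigoplus_{d\geq0}S_d$ be the image of $\Sym M$ in $\iota_*\iota^*\Sym M$. The map $g$ induces an algebra homomorphism $S\to\Oc$, again denoted by $g$. The ring $S(B)$ is noetherian. It embeds in $S(B)\otimes_BQ$, because $S$ is flat over $\U$ and embeds in $\iota_*\iota^*S$. By Lemma \ref{AR}, we can fix $m\geq1$ such that, for every $\varepsilon\in S(B)\otimes_BQ$,
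\begin{equation}\label{poles}
j_1^D\varepsilon,\dots,j_l^D\varepsilon\in J^mS(B)\quad\Longrightarrow\quad\varepsilon\in S(B).
\end{equation}

\smallskip
\noindent\textit{Step 2: a twisted endomorphism of $N$.}
Since $V(J^m)$ is adequately affine, there are $d\geq1$ and a global section $\bar s$ of $S_d/J^mS_d$ with $g(\bar s)=1$ in $\Oc/J^m$. Let $E\subseteq S_d$ be the kernel of the map
$$S_d\longrightarrow S_d/J^mS_d,\qquad x\mapsto x-g(x)\bar s.$$
The map $g:S_d(B)\to B$ is surjective, so we can lift $\bar s$ to some $s\in S_d(B)$ with $g(s)=1$. Then
\begin{equation}\label{decomposition}
E(B)=Bs\oplus E_0,\qquad\text{where }E_0=E(B)\cap\Ker g\subseteq J^mS(B).
\end{equation}
In particular, $g:E\to\Oc$ is an epimorphism, and so is $f\otimes g:N\otimes E\to\Oc$. As $f$ is a projective effacement, there is a map
$$\delta:N\longrightarrow N\otimes E\qquad\text{with}\qquad(f\otimes g)\delta=f.$$
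Put $u=(1\otimes g)\delta$. This is an endomorphism of $N$ with $fu=f$.

\smallskip
\noindent\textit{Step 3: a section over $\U$.}
Extend $\delta$ to an $S$-linear endomorphism of $N\otimes S$. Over $\U$ this module is locally free of rank $r$, so we can write
$$\det(T-\delta)=T^r+\sum_{i=1}^r\sigma_iT^{r-i},\qquad\sigma_i\in\Gamma(\U,S_{id}).$$
The functions $\tau_i=g(\sigma_i)$ are the coefficients of the characteristic polynomial of $u$. Since $f(1-u)=0$ and $f$ is an epimorphism, we have $\det(1-u)=0$, that is, $-\sum_i\tau_i=1$.

Every monomial of degree $rn$ in $t_1,\dots,t_r$ is divisible by some $t_i^n$. Hence there are polynomials $c_i\in\mathbb{Z}[t_1,\dots,t_r]$ of degree at most $rn$ with $(-\sum_it_i)^{rn}=\sum_ic_i\,t_i^{n/i}$. It follows that $\sum_ic_i(\tau)\tau_i^{n/i}=1$. Consequently, the section
$$\sigma=\sum_{i=1}^rc_i(\tau)\,\sigma_i^{n/i}\in\Gamma(\U,S_{nd})$$
satisfies $g(\sigma)=1$.

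\smallskip
\noindent\textit{Step 4: $\sigma$ has no poles.}
We compute in $S(B)\otimes_BQ$. Let $j$ be one of $j_1,\dots,j_l$, and choose maps $\alpha:N(B)\to B^\nu$ and $\beta:B^\nu\to N(B)$ with $\beta\alpha=j$. Then $\alpha u\beta$ is a square matrix over $B$, and $(\alpha\otimes1)\delta\beta$ is a square matrix over $S(B)$. By \eqref{decomposition},
$$(\alpha\otimes1)\delta\beta\equiv s\cdot\alpha u\beta\pmod{J^mS(B)}.$$
After tensoring with $Q$, the module $N(B)$ becomes free of rank $r$. Since $\beta\alpha=j$, the characteristic polynomials of $(\alpha\otimes1)\delta\beta$ and $\alpha u\beta$ are those of $j\delta$ and $ju$, multiplied by $T^{\nu-r}$. Comparing coefficients, we find
$$j^i\tau_i\in B,\qquad j^i\sigma_i\in S(B),\qquad j^i\sigma_i\equiv j^i\tau_is^i\pmod{J^mS(B)}.$$
Hence $j^n(\sigma_i^{n/i}-\tau_i^{n/i}s^n)$ lies in $J^mS(B)$, and $j^{r^2n}c_i(\tau)$ lies in $B$. As
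$$\sigma-s^n=\sum_{i=1}^rc_i(\tau)\big(\sigma_i^{n/i}-\tau_i^{n/i}s^n\big),$$
we conclude that $j^D(\sigma-s^n)\in J^mS(B)$. By \eqref{poles}, $\sigma$ lies in $S(B)$. So the global section $\sigma$ of $\iota_*\iota^*S$ belongs to the subsheaf $S$, as this can be checked on the cover $\Spec B$. The equality $g(\sigma)=1$ holds on all of $\X$, since $\X$ is reduced and $\U$ is dense.

\smallskip
Finally, the kernel of $\Sym M\to S$ vanishes on $\U$, and it is finitely generated as an ideal over $\Spec B$. It is therefore annihilated by a power of $J$. By Lemma \ref{lifting}, some power $\sigma^e$ lifts to $\Sym M$. The component of degree $nde$ of such a lift is mapped to $1$ by $g$, which proves (A1).
\end{proof}

\section{Stacks of finite type over a field}
In positive characteristic, the converse of Theorem \ref{noetherian} fails because of the stabilisers. We first isolate this obstruction, and then we show that it is the only one.

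\subsection{Stabilisers}
The next lemma is a variant of Donkin's theorem on groups with projective modules (\cite{Donkin}).

\begin{lemma}\label{groups}
Let $G$ be an affine group scheme of finite type over an algebraically closed field $k$. If $BG$ is effaceable, then $G^\circ$ is linearly reductive.
\end{lemma}
\begin{proof}
The morphism $BG^\circ\to BG$ is finite, so by Lemma \ref{affine} we may assume that $G$ is smooth and connected. In characteristic zero, the claim follows from Theorem \ref{noetherian} and Lemma \ref{torsion}.

Let $k$ have characteristic $p>0$. Choose a finite-dimensional projective effacement $N\to k$ of the trivial representation, with kernel $K$. For every representation $V$, the connecting map $\Hom_G(K,V)\to\Ext^1_G(k,V)$ is surjective. Suppose that $G$ is not linearly reductive. Then $\Ext^1_G(k,L)\neq0$ for some simple representation $L$.

If $L$ is trivial, there is a non-zero homomorphism $\chi:G\to\mathbb{G}_a$. The powers $\chi^{p^e}$ are linearly independent elements of $\Ext^1_G(k,k)$, contradicting $\dim K<\infty$.

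If $L$ is non-trivial, then a maximal torus of $G$ has a non-zero weight on $L$, as otherwise $G$ would act through a unipotent group. Hence the Frobenius twists $L^{(e)}$ are pairwise non-isomorphic simple representations. Twisting a non-split extension gives a non-split extension, because $G(k)$ is dense in $G$ and Frobenius is an automorphism of $k$. So $\Ext^1_G(k,L^{(e)})\neq0$, and every $L^{(e)}$ is a quotient of $K$. This again contradicts $\dim K<\infty$.
\end{proof}

\subsection{Finite flat covers}
We begin with a descent property of exact products.

\begin{lemma}\label{descent}
Let $\X$ be a noetherian stack over a ring $R$, and let $R\to R'$ be faithfully flat. If $\Qcoh(\X\otimes_RR')$ has exact products, then so does $\Qcoh(\X)$.
\end{lemma}
\begin{proof}
Let $\pi:\X\otimes_RR'\to\X$ be the projection and let $M$ be a coherent sheaf on $\X$. Choose a projective effacement $N'\to\pi^*M$. Pull back the epimorphism $\pi_*N'\to M\otimes_RR'$ along $M\to M\otimes_RR'$, and choose a coherent subsheaf $N$ of the pullback such that $f:N\to M$ is still an epimorphism.

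Let $E\to M$ be any epimorphism. Then $N'\to\pi^*M$ lifts to $\pi^*E$, so the composition $N\to M\to M\otimes_RR'$ lifts to $E\otimes_RR'$. Since $R'$ is a direct limit of finitely generated free $R$-modules, we have $\Hom(N,F\otimes_RR')\cong\Hom(N,F)\otimes_RR'$ for all $F$. Thus the class of $f$ in the cokernel of $\Hom(N,E)\to\Hom(N,M)$ vanishes after tensoring with $R'$. By faithful flatness it is zero. So $f$ is a projective effacement, and Lemma \ref{effacement} applies.
\end{proof}

The following theorem lists the special cases that we need of three results on algebraic stacks.

\begin{theorem}\label{input}
Let $\X$ be a stack of finite type over an algebraically closed field $k$, with affine diagonal. Let $x$ be a closed point of $\X$ with stabiliser $G$, and regard $BG$ as a closed substack of $\X$.
\begin{enumerate}
\item \cite[Theorem 6.3.3]{Alper} If $\X$ is adequately affine, then $\Gamma(\X,\Oc)$ is a finitely generated $k$-algebra, and $\Gamma(\X,F)$ is a finite module over it for every coherent sheaf $F$.
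\item \cite[Theorem 1.2]{AHR} If $G$ is linearly reductive, there is an affine \'etale morphism $[\Spec A/G]\to\X$ that restricts to an isomorphism over $BG$.
\item \cite[Theorem 1.3]{AHHR} If $H\subseteq G$ is a linearly reductive closed subgroup such that $G/H$ is syntomic over $k$, there is a syntomic morphism $[\Spec A/\mathrm{GL}_n]\to\X$ whose restriction over $BG$ is $BH\to BG$.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{chart}
In the setting of Theorem \ref{input}, assume that $G^\circ$ is linearly reductive. Then there is an affine, flat and quasi-finite morphism $h:[\Spec A/H]\to\X$, with $H$ linearly reductive, whose image contains $x$.
\end{lemma}
\begin{proof}
In characteristic zero, $G$ is linearly reductive and we use Theorem \ref{input}(2).

In positive characteristic, $H=G^\circ$ is a torus. The finite scheme $G/H$ is syntomic, since $G$ is syntomic over $k$ and $G\to G/H$ is faithfully flat. We apply Theorem \ref{input}(3), and then Theorem \ref{input}(2) to the resulting stack. This gives a flat morphism of finite type $h:[\Spec A/H]\to\X$ whose restriction over $BG$ is $BH\to BG$. Here $BH$ corresponds to a fixed point $w\in\Spec A$. We can remove any $H$-stable closed subset that does not contain $w$, by inverting an invariant function that vanishes on it but not at $w$.

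Let $K\subseteq H\times\Spec A$ be the pullback of the relative inertia of $h$. It is a closed subgroup scheme, because $\X$ has separated diagonal, and its fibre $K_w$ is trivial. By semicontinuity of the fibre dimension along the unit section, $K$ is quasi-finite over a neighbourhood of $w$. Over this neighbourhood its fibres have bounded order. As $H$ is a torus, they are all obtained by base change from finitely many finite subgroup schemes $\mu\subseteq H$. For each non-trivial such $\mu$, the set of points $y$ with $\mu_{\kappa(y)}\subseteq K_y$ is closed and does not contain $w$. So the closure of the $H$-stable set $\{y:K_y\neq1\}$ does not contain $w$. After shrinking, we may thus assume that $h$ is representable.

For any $\Spec C\to\X$, the base change of $h$ is now an algebraic space. It is affine over $[\Spec A/H]$, because $\X$ has affine diagonal. Hence its global section functor is exact, and it is an affine scheme by Theorem \ref{spaces}. So $h$ is affine. It is quasi-finite at $w$, and after shrinking once more it is quasi-finite.
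\end{proof}

\begin{proposition}\label{cover}
Let $\X$ be an adequately affine stack of finite type over an algebraically closed field $k$, with affine diagonal. Assume that $G^\circ$ is linearly reductive for the stabiliser $G$ of every closed point. Put $R=\Gamma(\X,\Oc)$ and let $\mf\subseteq R$ be a maximal ideal. Then there are an \'etale $R$-algebra $R'$ with a prime over $\mf$, a linearly reductive group $H$, and a finite flat surjective morphism
$$[\Spec A'/H]\longrightarrow\X\otimes_RR'.$$
\end{proposition}
\begin{proof}
By Theorem \ref{input}(1), $\mf$ has finitely many generators. If they generated $\Oc$, then (A1) would give $1\in\mf$. So there is a closed point $x$ of $\X$ over $\mf$. Let $h:\W=[\Spec A/H]\to\X$ be as in Lemma \ref{chart}, and let $w$ be a $k$-point of $\W$ over $x$.

By Zariski's main theorem (\cite[Th\'eor\`eme 16.5]{LMB}), $\W$ is open in a stack $\overline\W$ that is finite over $\X$. The stack $\overline\W$ is adequately affine, and $\bar R=\Gamma(\overline\W,\Oc)$ is finite over $R$ by Theorem \ref{input}(1). The point $w$ is closed in $\overline\W$, since the preimage of $x$ is closed and discrete. Applying (A2) to the disjoint union of the reduced closed substacks on $\{w\}$ and $\overline\W\setminus\W$, we find $s\in\bar R$ that vanishes outside $\W$ and satisfies $s(w)=1$.

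As $\bar R$ is finite over $R$, there are an \'etale neighbourhood $(R',\mf')$ of $\mf$ and a decomposition $\bar R\otimes_RR'=R_1\times R_2$ such that $R_1$ has exactly one prime over $\mf'$, and this prime lies over the image of $w$ in $\Spec\bar R$. After localising $R'$, we may assume that $s$ is invertible in $R_1$.

Let $\V$ be the open and closed substack of $\overline\W\otimes_RR'$ defined by $R_1$. It is finite over $\X\otimes_RR'$. Since $s$ is invertible on $\V$, it is an open and closed substack of
$$\W\otimes_RR'=[\Spec(A\otimes_RR')/H].$$
So $\V$ is flat over $\X\otimes_RR'$, and it has the form $[\Spec A'/H]$. Its image in $\X\otimes_RR'$ is open and closed, and is thus defined by an idempotent of $\Gamma(\X\otimes_RR',\Oc)=R'$. This idempotent does not lie in $\mf'$, because $\V$ has a point over $\mf'$. Inverting it finishes the proof.
\end{proof}

We are ready to complete the classification.

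\begin{theorem}\label{main}
Let $\X$ be an algebraic stack of finite type over a field $k$, with affine diagonal. The following are equivalent.
\begin{enumerate}
\item $\Qcoh(\X)$ has exact products;
\item $\X$ is effaceable;
\item $\X$ is adequately affine, and $G^\circ$ is linearly reductive for the stabiliser $G$ of every closed point of $\X_{\bar k}$.
\end{enumerate}
If $k$ has characteristic zero, these conditions hold if and only if $\Gamma(\X,-)$ is exact.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is part of Lemma \ref{effacement}.

(2)$\Rightarrow$(3): The stack $\X$ is adequately affine by Theorem \ref{noetherian}. For a closed point of $\X_{\bar k}$ with stabiliser $G$, the morphism $BG\to\X_{\bar k}\to\X$ is affine. So Lemmas \ref{affine} and \ref{groups} apply.

(3)$\Rightarrow$(1): The stack $\X_{\bar k}$ is adequately affine, so by Lemma \ref{descent} we may assume that $k$ is algebraically closed. Finitely many of the \'etale algebras $R'$ of Proposition \ref{cover} have a product that is faithfully flat over $R=\Gamma(\X,\Oc)$. Using Lemma \ref{descent} again, we may assume that there is a finite flat surjection $\pi:\V=[\Spec A'/H]\to\X$ with $H$ linearly reductive.

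The vector bundles $P$ on $\V$ associated with finite-dimensional representations of $H$ form a set of projective generators of $\Qcoh(\V)$. For each of them, $\pi_*(P^\vee)$ is a vector bundle on $\X$. The projection formula gives
$$\Hom\big((\pi_*(P^\vee))^\vee,F\big)\cong\Gamma\big(\X,\pi_*(P^\vee)\otimes F\big)\cong\Hom(P,\pi^*F),$$
naturally in $F$. Since $\pi^*$ is exact and faithful, the bundles $(\pi_*(P^\vee))^\vee$ form a set of projective generators of $\Qcoh(\X)$. By Lemma \ref{effacement}, products are exact.

Finally, if $\Gamma$ is exact, then $\Oc$ is projective and (2) holds. In characteristic zero, (3) implies that $\Gamma$ is exact by Lemma \ref{torsion}.
\end{proof}

\begin{example}
Let a reductive group $G$ act on an affine variety $Y$ over an algebraically closed field $k$. By Haboush's theorem, $[Y/G]$ is adequately affine. In characteristic zero, products of $G$-equivariant sheaves on $Y$ are therefore always exact. In positive characteristic, they are exact precisely when every point with closed orbit has a stabiliser whose reduced identity component is a torus.

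For instance, let $\mathrm{GL}_n$ act on $n\times n$ matrices by conjugation, with $n\geq2$ and $k$ of positive characteristic. Products are not exact on the space of all matrices. They are exact on the open set of matrices with $n$ distinct eigenvalues.
\end{example}

We close with the application to the problem studied in \cite{BCJ}. Recall that a $k$-linear Grothendieck category is \textbf{dualisable} if it is a dualisable object among locally presentable $k$-linear categories and colimit-preserving functors. By \cite{Stef,Kanda2}, this is the case if and only if it has exact products and satisfies Grothendieck's axiom AB6.

\begin{corollary}\label{dualisable}
Let $k$ be a field.
\begin{enumerate}
\item For a quasi-compact and quasi-separated algebraic space $X$ over $k$, the category $\Qcoh(X)$ is dualisable if and only if $X$ is affine.
\item For an algebraic stack $\X$ of finite type over $k$ with affine diagonal, the category $\Qcoh(\X)$ is dualisable if and only if $\X$ satisfies the conditions of Theorem \ref{main}.
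\end{enumerate}
\end{corollary}
\begin{proof}
In both cases the category is locally finitely presented, and so it satisfies AB6. The claims now follow from Theorems \ref{spaces} and \ref{main}.
\end{proof}

\end{document}
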